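\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hd}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\textit{#1}}

\title{\bf Disks, annuli and the elastica limit in the two-dimensional
screened liquid drop model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the planar non-local isoperimetric problem for repulsive radial
kernels whose first moment is at most the critical value at which the
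effective line tension vanishes. For every strictly decreasing kernel in this
range and for every mass, we prove that minimizers exist and that each of them
is a disk or a concentric annulus. In particular, we prove a conjecture of
Muratov, Novaga and Simon on large mass minimizers for the Yukawa potential.
We also extend their theorem on $\Gamma$-convergence to the relaxed elastica
functional to general radial kernels and to the case in which the perimeter
drops out of the limit. The proofs rest on two monotonicity formulas for the
curve shortening flow.
\end{abstract}

\tableofcontents

\section{Introduction}

A charged patch of molecules on the surface of an electrolyte is held together
by line tension and pushed apart by a screened electrostatic force. The
standard sharp interface model for this competition is a planar version of
Gamow's liquid drop energy,
\begin{align}\label{eq:gamow}
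 P(\Omega)+\frac12\int_\Omega\int_\Omega K(|x-y|)\dd y\dd x ,
\end{align}
to be minimized among sets $\Omega\subset\R^2$ of prescribed area, or mass,
$m$. Here $P$ is the perimeter, and the kernel of main interest is the Yukawa
potential
\begin{align}\label{eq:yukawa}
 K_\alpha(r)=\frac{e^{-\alpha r}}{2\pi r},\qquad \alpha>0 .
\end{align}

Without screening, small minimizers are disks and large ones do not exist
\cite{KM}. The Coulomb problem has recently been solved for all masses, both
in space \cite{CG} and in the plane \cite{G2}. Screening changes the picture.
For a large set, the repulsion effectively lowers the line tension by a
multiple of the first moment of the kernel, and for \eqref{eq:yukawa} the
effective tension vanishes at $\alpha_c:=1/\sqrt{2\pi}$. If it is positive,
then minimizers of sufficiently large mass exist and are disks, by results of
Pegon \cite{Peg} and Merlet and Pegon \cite{MP}. For the Yukawa potential in
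three dimensions, Bronsard, DeMason and Topaloglu \cite{BDT} proved existence
of minimizers and stability of balls for all masses when the effective tension
is positive. Bronsard, Merlet and Pegon \cite{BMP} found screened kernels in
three dimensions with minimizers that are not balls.

Our starting point is the work of Muratov, Novaga and Simon \cite{MNS}. They
let $m\to\infty$ and $\alpha\downarrow\alpha_c$ in such a way that
$m(\alpha-\alpha_c)$ has a positive limit, and showed that the rescaled energy
$\Gamma$-converges to the relaxation of
\begin{align}\label{eq:elastica}
 \int_{\partial\Omega}\Big(\sigma+\frac\pi2\kappa^2\Big)\dd\Hd^1 ,\qquad \sigma>0,
\end{align}
where $\kappa$ is the curvature. By a theorem of Goldman, Novaga and R\"oger
\cite{GNR}, minimizers therefore converge along subsequences to a disk, or to
a disk with a round hole whose position the limit energy does not determine.
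It is conjectured in \cite{MNS} that, close to the limit, the minimizers are
exactly disks or concentric annuli. The apparent obstacle is that the force
which centers the hole is exponentially small.

We prove that this description holds without passing to any limit: for
\emph{every} $m>0$ and \emph{every} $\alpha\ge\alpha_c$, minimizers exist and
are disks or concentric annuli. The same is true for all strictly decreasing
kernels with non-negative effective tension. Small terms never have to be
estimated, because each boundary curve satisfies a sharp inequality of its
own. We also prove the $\Gamma$-convergence theorem of \cite{MNS} for general
radial kernels and for all $\sigma\ge0$, which includes exactly critical
screening.

The sharp inequality just mentioned is a non-local version of
\begin{align}\label{eq:BH}
 \int_{\partial U}\kappa^2\dd\Hd^1\ge 2\pi\sqrt{\pi/|U|}.
\end{align}
For convex $U$ this follows from the work of Gage \cite{Gage}, and for Jordan
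domains it is due to Bucur and Henrot \cite{BH} and to Ferone, Kawohl and
Nitsch \cite{FKN}. Our link between the local and the non-local inequality is
the curve shortening flow. Its use for isoperimetric inequalities is well
established, see Topping \cite{Top}, and D.~Goldman \cite{DG} applied it to
critical points of a non-local isoperimetric problem. We also use slicing by
lines, as in \cite{MP}. A different sharp inequality for chord lengths was
recently obtained in \cite{LYZ} by deforming a convex set through its parallel
bodies.

The results are stated in Sec.~\ref{sec:main}, which ends with an outline of
the argument. Sec.~\ref{sec:prelim} decomposes the energy according to the
range of the interaction. We prove $\Gamma$-convergence in
Sec.~\ref{sec:gamma} and the inequality for Jordan domains in
Sec.~\ref{sec:jordan}; these two sections are independent of each other.
Minimizers are classified in Sec.~\ref{sec:min}.

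\section{Main results}\label{sec:main}

By a \emph{kernel} we mean a measurable function
$K:(0,\infty)\to[0,\infty)$ with
\[
 \eta_K:=\int_0^\infty r^2K(r)\dd r<\infty .
\]
Let $\A_m$ be the class of planar sets of finite perimeter and area $m$,
identified up to null sets. We set
\[
 I_K(A,B):=\int_A\int_BK(|x-y|)\dd y\dd x,\qquad
 E_K(\Omega):=P(\Omega)-\frac12I_K(\Omega,\Omega^c).
\]
If $K(|\cdot|)\in L^1(\R^2)$, then $E_K$ and \eqref{eq:gamow} differ on $\A_m$
by a constant. The effective line tension is $1-\eta_K$. Since
$\eta_{K_\alpha}=1/(2\pi\alpha^2)$, the condition $\eta_K\le1$ reads
$\alpha\ge\alpha_c$ for the Yukawa potential. We write $B_R$ for the open disk
of radius $R$ centered at the origin, and
\[
 A_{m,\rho}:=B_{\sqrt{\rho^2+m/\pi}}\setminus B_\rho\in\A_m,\qquad\rho\ge0 ,
\]
so that $A_{m,0}$ is a disk. Our first result is the classification of
minimizers.

\begin{thm}\label{thm:class}
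Let $K$ be a non-increasing kernel with $\eta_K\le1$, and let $m>0$. Then
\[
 \inf_{\A_m}E_K=\min_{\rho\ge0}E_K(A_{m,\rho}).
\]
If $K$ is strictly decreasing, then every minimizer of $E_K$ over $\A_m$ is a
translate of $A_{m,\rho}$ for some $\rho\ge0$. If in addition
$\eta_K\le2/\pi$, then $\rho=0$.
\end{thm}

The main ingredient is an inequality in which no kernel appears. For $r>0$,
let
\begin{align}\label{eq:defD}
 Q_r(\Omega):=\frac12\int_{\Sph^1}|\Omega\setminus(\Omega+re)|\dd\Hd^1(e),
 \qquad D_r(\Omega):=rP(\Omega)-Q_r(\Omega).
\end{align}
A \emph{Jordan domain} is the interior of a rectifiable Jordan curve.

\begin{thm}\label{thm:jordan}
Let $U$ be a Jordan domain with $|U|=\pi R^2$. Then
\begin{align}\label{eq:jordan}
 D_r(U)\ge D_r(B_R)\qquad\text{for all }r>0 .
\end{align}
Moreover, for every kernel $K$,
\begin{align}\label{eq:stability}
 E_K(U)-E_K(B_R)\ge\Big(1-\int_0^{2R}r^2K(r)\dd r\Big)\big(P(U)-2\pi R\big).
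\end{align}
\end{thm}

As $r\to\infty$, \eqref{eq:jordan} becomes the classical isoperimetric
inequality, and as $r\to0$ it becomes \eqref{eq:BH}. By \eqref{eq:stability},
disks of all sizes are optimal among Jordan domains if $\eta_K\le1$. This
condition is also necessary, since
$\lambda^{-1}E_K(\lambda U)\to(1-\eta_K)P(U)$ as $\lambda\to\infty$ for smooth
$U$.

We turn to large masses. As in \cite{MNS}, we write $m=\pi\lambda^2$ and work
with
\[
 F_{\lambda,K}(\Omega):=\lambda^{-1}E_K(\lambda\Omega),\qquad\Omega\in\A_\pi .
\]
A bounded open set with smooth boundary is called \emph{regular}. Its outer
normal is $\nu$, its curvature $\kappa$ is positive for disks, and
$W(\Omega):=\int_{\partial\Omega}\kappa^2\dd\Hd^1$. The relaxed elastica
functional is
\[
 F_{\sigma,b}(\Omega):=\inf\Big\{\liminf_{k\to\infty}\big(\sigma P(\Omega_k)+bW(\Omega_k)\big):
 \ \Omega_k\in\A_\pi\text{ regular},\ |\Omega_k\triangle\Omega|\to0\Big\}.
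\]

\begin{thm}\label{thm:gamma}
Let $\lambda_n\to\infty$, and let $K_n$ be kernels with $\eta_{K_n}\le1$ such
that
\[
 \sigma_n:=\lambda_n^2(1-\eta_{K_n})\to\sigma\in[0,\infty),\qquad
 w_n(r):=\frac{r^4K_n(r)}{24}\to w(r)\quad\text{in }L^1(0,\infty),
\]
with $b:=\int_0^\infty w\dd r>0$. Then $\lambda_n^2F_{\lambda_n,K_n}$
$\Gamma$-converges to $F_{\sigma,b}$ with respect to $L^1$ convergence of sets.
\end{thm}

For $K_n=K_{\alpha_n}$ one finds $b=\pi/2$, and the case $\sigma>0$ is then
\cite[Theorem 2.4]{MNS}. The range of $\sigma$ is optimal. Indeed, the upper
bound below does not use the sign of $\sigma_n$, and for $\sigma<0$ one sees
that $F_{\sigma,b}\equiv-\infty$ by adding large thin annuli.

Finally, we determine which shape occurs. Let
\begin{align}\label{eq:sigmabar}
 \bar\sigma:=\max_{S>1}\frac{\pi}{2(S-1)}\Big(1-\frac{4S^3}{S^4-1}\Big)\approx0.1127 .
\end{align}
This is the threshold between disks and annuli for \eqref{eq:elastica}. For
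$\sigma>0$, let $\rho_\sigma$ be the minimizer over $\rho>0$ of the energy
\eqref{eq:elastica} of $A_{\pi,\rho}$; we will see that it is unique. The
following statement contains \cite[Conjecture 2.6]{MNS}.

\begin{cor}\label{cor:conj}
Let $\lambda_n\to\infty$ and $\alpha_n\ge\alpha_c$ satisfy
$\sigma_n:=\lambda_n^2\big(1-\frac1{2\pi\alpha_n^2}\big)\to\sigma\in[0,\infty]$.
For all sufficiently large $n$, the minimizers of
$F_{\lambda_n,K_{\alpha_n}}$ over $\A_\pi$ are as follows, up to translation.
\begin{enumerate}[i)]
\item If $\sigma>\bar\sigma$, the unique minimizer is $B_1$.
\item If $0<\sigma<\bar\sigma$, the minimizer is unique and equals
$A_{\pi,\rho_n}$, where $\rho_n\to\rho_\sigma$.
\item If $\sigma=0$, all minimizers are concentric annuli, and their inner
radii tend to infinity.
\end{enumerate}
\end{cor}

We make no claim about global minimizers for $\alpha<\alpha_c$, nor about
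higher dimensions.

\subsection{Outline of the proof}

The energy is a superposition of $P$ and the functionals $D_r$, with
non-negative weights if $\eta_K\le1$. It is therefore enough to understand one
$D_r$ at a time.

The guiding example is a circle moving by its curvature. If $c(t)$ is the
length of the chord that it cuts from a fixed line, then $c(t)^2+8t$ is
constant. This suggests shrinking the range of the interaction to
$\sqrt{r^2-8t}$ while the set evolves. For arbitrary regular sets we show that
$D_{\sqrt{r^2-8t}}$ then decreases at a rate which controls $W$ with the
asymptotically sharp constant. The flow thus produces the regular sets needed
in the definition of $F_{\sigma,b}$, and no representation of the relaxed
functional is required.

For Theorem \ref{thm:jordan} we need an exact statement. We bound $D_r(U)$
from below by the integral of $(r-c)_+$ over all chords of $U$, and we follow
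$(r-\sqrt{c^2+8t})_+$ along the flow. An integration by parts shows that the
motion of the endpoints lowers this quantity on average. Chords also disappear
at convex points of the boundary, at the rate $\int\kappa_+^2\dd\Hd^1$. We
prove that \eqref{eq:BH} holds for this smaller integral as well. Every step
is an equality for disks.

To obtain Theorem \ref{thm:class} we split a set into Jordan domains. Their
interactions have favorable signs, except for the repulsion between the holes
and the outer boundary, which must be kept and is handled by rearrangement.

\section{Preliminaries}\label{sec:prelim}

We first record the elementary properties of $D_r$.

\begin{lemma}\label{lem:basic}
Let $\Omega\in\A_m$ and let $K$ be a kernel. Then
\begin{align}\label{eq:repr}
 E_K(\Omega)=P(\Omega)-\int_0^\infty rK(r)Q_r(\Omega)\dd r
 =(1-\eta_K)P(\Omega)+\int_0^\infty rK(r)D_r(\Omega)\dd r .
\end{align}
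We have $0\le Q_r(\Omega)\le\min\{rP(\Omega),\pi|\Omega|\}$, and $Q_r$ is
continuous under $L^1$ convergence of sets. The function
$r\mapsto D_r(\Omega)$ is non-decreasing, and
$D_r(\lambda\Omega)=\lambda^2D_{r/\lambda}(\Omega)$. If $\eta_K\le1$, then
\begin{align}\label{eq:scaling}
 0\le E_K(\lambda\Omega)\le\lambda^2E_K(\Omega)\qquad\text{for all }\lambda\ge1 .
\end{align}
\end{lemma}

For a regular set $\Omega$, a point $x\in\partial\Omega$ and $r>0$, let
$\Sigma:=\{e\in\Sph^1:x+re\in\Omega\}$ and
\[
 a:=\frac{\pi-\Hd^1(\Sigma)}2\in\Big[-\frac\pi2,\frac\pi2\Big],\qquad
 q:=-\frac12\int_\Sigma\nu(x)\cdot e\dd\Hd^1(e).
\]
The term $1-q$ in the next lemma compares $\Omega$ with its tangent
half-plane. It is the single-scale form of the boundary representation used in
\cite{MS,MNS}.

\begin{lemma}\label{lem:variation}
Let $\Omega_t$ be a smooth family of regular sets with outward normal velocity
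$V$, and let $r_t>0$ depend smoothly on $t$. Then
\begin{align}\label{eq:variation}
 \frac{\mathrm d}{\mathrm dt}D_{r_t}(\Omega_t)
 =\int_{\partial\Omega_t}\big((r_t\kappa-2a)V+\dot r_t(1-q)\big)\dd\Hd^1 .
\end{align}
Furthermore, $q\le\cos a$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
Polar coordinates give \eqref{eq:repr}. The function
$u(z):=|\Omega\setminus(\Omega+z)|=\frac12|\Omega\triangle(\Omega+z)|$
satisfies $u\le|\Omega|$ and
\[
 |u(z)-u(z')|\le u(z-z')\le\frac12\int_{\partial^*\Omega}|\nu\cdot(z-z')|\dd\Hd^1 .
\]
Hence $r\mapsto Q_r(\Omega)$ vanishes at $0$ and is $P(\Omega)$-Lipschitz,
which gives the bounds on $Q_r$ and the monotonicity of $D_r$. Continuity and
scaling are clear from \eqref{eq:defD}. For $\lambda\ge1$ we obtain
$D_r(\lambda\Omega)\le\lambda^2D_r(\Omega)$, and \eqref{eq:scaling} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:variation}]
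The function $t\mapsto|\Omega_t\cap(\Omega_t+r_te)|$ is locally Lipschitz,
uniformly in $e\in\Sph^1$. At any time at which the two boundaries meet in an
$\Hd^1$-null set, it has the derivative
\[
 \int_{\partial\Omega_t}\big(V\chi_{\Omega_t}(x-r_te)
 +(V+\dot r_t\,\nu\cdot e)\chi_{\Omega_t}(x+r_te)\big)\dd\Hd^1(x).
\]
For fixed $t$ this applies to almost every $e$ by Fubini's theorem, because
only countably many circles meet $\partial\Omega_t$ in a set of positive
length. Integrating in $e$, we obtain
$\frac{\mathrm d}{\mathrm dt}Q_{r_t}(\Omega_t)=\int_{\partial\Omega_t}(2aV+\dot r_tq)\dd\Hd^1$,
which is \eqref{eq:variation}. Among sets $\Sigma$ of measure $\pi-2a$, the
arc centered at $-\nu$ maximizes $q$, and for this arc $q=\cos a$.
\end{proof}

We use the following facts about the curve shortening flow $V=-\kappa$, due to
Gage and Hamilton \cite{GH} and Grayson \cite{Gr}. A smooth Jordan curve
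enclosing the area $A$ remains smooth and embedded for $0\le t<A/2\pi$. It
encloses the area $A-2\pi t$, and it shrinks to a round point as
$t\to A/2\pi$. Disjoint curves remain disjoint.

Given a regular set $\Omega$, we evolve all of its boundary curves and from
now on denote by $\Omega_t$ the regular set bounded by those that survive at
time $t$. The maps $t\mapsto\chi_{\Omega_t}\in L^1$ and
$t\mapsto P(\Omega_t)$ are continuous. Away from the finitely many extinction
times, with $s$ denoting arc length,
\begin{align}\label{eq:csf}
 \frac{\mathrm d}{\mathrm dt}P(\Omega_t)=-W(\Omega_t),\qquad
 \frac{\mathrm d}{\mathrm dt}W(\Omega_t)=\int_{\partial\Omega_t}(\kappa^4-2\kappa_s^2)\dd\Hd^1 .
\end{align}

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence}\label{sec:gamma}

Set $W_r:=24r^{-3}D_r$. In the setting of Theorem \ref{thm:gamma}, Lemma
\ref{lem:basic} gives
\begin{align}\label{eq:rescaled}
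 \lambda_n^2F_{\lambda_n,K_n}(\Omega)=\sigma_nP(\Omega)+\int_0^\infty w_n(r)\,W_{r/\lambda_n}(\Omega)\dd r .
\end{align}

\subsection{Upper bound}

For a fixed regular set, a Taylor expansion suffices.

\begin{lemma}\label{lem:upper}
If $\Omega$ is regular, then $\sup_{r>0}W_r(\Omega)<\infty$ and
$W_r(\Omega)\to W(\Omega)$ as $r\to0$.
\end{lemma}

\begin{proof}
For small $r$, the set $\Sigma$ is an arc whose endpoints make angles
$\theta_\pm=r\kappa(x)/2+O(r^2)$ with the tangent line, uniformly in
$x\in\partial\Omega$. Thus
$q=\frac12(\cos\theta_++\cos\theta_-)=1-r^2\kappa^2/8+O(r^3)$. Lemma
\ref{lem:variation} with $V=0$ gives
$\partial_rD_r(\Omega)=r^2W(\Omega)/8+O(r^3)$, and we integrate from $0$. For
$r$ bounded away from zero we use $D_r\le rP$.
\end{proof}

\subsection{Lower bound}

Our first monotonicity formula holds for all regular sets and all $r$.

\begin{lemma}\label{lem:mono1}
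Let $\Omega$ be regular and $r>0$. With $T:=r^2/8$ and $r_t:=\sqrt{r^2-8t}$,
\begin{align}\label{eq:mono1}
 D_r(\Omega)\ge\int_0^T\max\Big\{\frac{r_t}4W(\Omega_t),\
 \frac{r_t}2W(\Omega_t)-r_t^3\int_{\partial\Omega_t}\kappa^4\dd\Hd^1\Big\}\dd t .
\end{align}
\end{lemma}

It allows us to replace any sequence of bounded energy by regular sets with
controlled elastica energy. No bound on the perimeter is assumed.

\begin{prop}\label{prop:regularize}
Let $r_n\to0$ and $\Omega_n\in\A_\pi$ satisfy
$\sup_nW_{r_n}(\Omega_n)<\infty$. Then there are regular sets
$\tilde\Omega_n$ such that
\[
 |\tilde\Omega_n\triangle\Omega_n|\to0,\qquad
 P(\tilde\Omega_n)\le P(\Omega_n)+o(1),\qquad
 W(\tilde\Omega_n)\le W_{r_n}(\Omega_n)+o(1).
\]
\end{prop}

\begin{proof}[Proof of Lemma \ref{lem:mono1}]
We apply Lemma \ref{lem:variation} with $V=-\kappa$ and $\dot r_t=-4/r_t$.
Writing $\xi:=r_t\kappa/2$, we obtain between extinction times
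\[
 -\frac{\mathrm d}{\mathrm dt}D_{r_t}(\Omega_t)\ge\frac4{r_t}\int_{\partial\Omega_t}\Lambda\dd\Hd^1,
 \qquad\Lambda:=\xi^2-\xi a+1-\cos a .
\]
Since $|a|\le\pi/2$, we have $1-\cos a\ge a^2/2-a^4/24\ge a^2/3$. Hence
$\Lambda\ge\xi^2-\xi a+a^2/3\ge\xi^2/4$, and even $\Lambda\ge\xi^2$ if
$|a|\ge3|\xi|$. If $|a|\le3|\xi|$, then
\[
 \Lambda\ge\frac{\xi^2}2+\frac{(\xi-a)^2}2-\frac{a^4}{24}\ge\frac{\xi^2}2-4\xi^4 .
\]
Thus $\Lambda\ge\max\{\xi^2/4,\ \xi^2/2-4\xi^4\}$ in all cases. The function
$t\mapsto D_{r_t}(\Omega_t)$ is continuous and non-negative, so integration
gives \eqref{eq:mono1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regularize}]
Sets of finite area and perimeter can be approximated by regular sets in $L^1$
and in perimeter, and $D_r$ is continuous under this approximation. We may
thus assume that $\Omega_n$ is regular with $|\Omega_n|\le4$. We drop the
index $n$, fix $M$ with $D_r(\Omega)\le Mr^3$, and abbreviate
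$W(t):=W(\Omega_t)$. The set $\tilde\Omega$ will be $\Omega_t$ at a time
$t\in[0,T]$ at which $W(t)\le W_*+r$, where $W_*:=\inf_{[0,T]}W$. The bound on
the perimeter then follows from \eqref{eq:csf}.

\step{Step 1: The flow moves little area.}
We have $\int_0^Tr_t^{-1}\dd t=r/4$. For $t\le T$, the Cauchy--Schwarz
inequality and the first bound in \eqref{eq:mono1} give
\[
 |\Omega_t\triangle\Omega|^2\le\Big(\int_0^T\!\!\int_{\partial\Omega_{t'}}|\kappa|\dd\Hd^1\dd t'\Big)^2
 \le\frac{rP(\Omega)}4\int_0^Tr_{t'}W(t')\dd t'\le rP(\Omega)D_r(\Omega).
\]
This tends to zero, because $rP(\Omega)\le D_r(\Omega)+\pi|\Omega|$.

\step{Step 2: The quartic term is negligible after a short time.}
Fix $\delta\in(0,\frac12)$. Since $r_t\ge r/2$ on $[0,\delta T]$, the first
bound in \eqref{eq:mono1} yields $t_0\le\delta T$ with
$W(t_0)\le M_\delta:=64M/\delta$.

A closed curve of length $L$ has $\int\kappa^2\dd s\ge4\pi^2/L$. Hence the
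mean of $\kappa^2$ on each boundary curve is at most $W^2$, and
$\max\kappa^2\le W^2+2W^{1/2}\|\kappa_s\|_{L^2}$. Consequently
\begin{align}\label{eq:GN}
 \int_{\partial\Omega_t}\kappa^4\dd\Hd^1\le W^3+2W^{3/2}\|\kappa_s\|_{L^2},
\end{align}
and \eqref{eq:csf} gives $W'+\|\kappa_s\|_{L^2}^2\le2W^3$. For small $r$ it
follows that $W\le2M_\delta$ on $[t_0,T]$. No curve becomes extinct in
$(t_0,T]$, since $W$ would blow up beforehand. The same differential
inequality gives $\int_{t_0}^T\|\kappa_s\|_{L^2}^2\dd t\le2M_\delta$. By
\eqref{eq:GN} and the Cauchy--Schwarz inequality in time,
\[
 \int_{t_0}^T\int_{\partial\Omega_t}\kappa^4\dd\Hd^1\dd t\le C_\delta\, r ,
\]
where $C_\delta$ depends only on $M$ and $\delta$.

\step{Step 3: The sharp constant.}
We use the second bound in \eqref{eq:mono1} on $[\delta T,T]$ and obtain
\[
 D_r(\Omega)\ge\frac{W_*}2\int_{\delta T}^Tr_t\dd t-C_\delta r^4
 =(1-\delta)^{3/2}\frac{r^3}{24}W_*-C_\delta r^4 .
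\]
Letting first $r\to0$ and then $\delta\to0$ shows that
$W_*\le W_r(\Omega)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
For regular $\Omega\in\A_\pi$, identity \eqref{eq:rescaled} and Lemma
\ref{lem:upper} give
$\lambda_n^2F_{\lambda_n,K_n}(\Omega)\to\sigma P(\Omega)+bW(\Omega)$. The
$\Gamma$-limsup is lower semicontinuous, so it is at most $F_{\sigma,b}$.

For the lower bound, let $\Omega_n\in\A_\pi$ converge to $\Omega$ in $L^1$. We
pass to a subsequence which realizes the lower limit of the energies and along
which $w_n\to w$ almost everywhere. With $b_n:=\int_0^\infty w_n\dd r\to b$,
we have
\[
 \lambda_n^2F_{\lambda_n,K_n}(\Omega_n)=\int_0^\infty\frac{w_n(r)}{b_n}G_n(r)\dd r,\qquad
 G_n(r):=\sigma_nP(\Omega_n)+b_nW_{r/\lambda_n}(\Omega_n)\ge0 .
\]
By Fatou's lemma it suffices to show
$\liminf_nG_n(r)\ge F_{\sigma,b}(\Omega)$ for each $r>0$. Along any
subsequence on which $G_n(r)$ is bounded, Proposition \ref{prop:regularize}
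with $r_n=r/\lambda_n$ provides regular sets $\tilde\Omega_n\to\Omega$ such
that
\[
 \sigma P(\tilde\Omega_n)+bW(\tilde\Omega_n)\le G_n(r)+o(1).
\]
Here we used that the perimeters are bounded if $\sigma>0$, and that
$\sigma_n\ge0$ if $\sigma=0$. Dilations by factors tending to $1$ bring these
sets into $\A_\pi$, and the claim follows from the definition of
$F_{\sigma,b}$.
\end{proof}

\section{The inequality for Jordan domains}\label{sec:jordan}

In this section boundaries are oriented counter-clockwise, with unit tangent
$\tau$. The domain thus lies to the left of $\tau$. All angles are measured
counter-clockwise.

\subsection{The positive part of the curvature}

We need \eqref{eq:BH} with $\kappa_+=\max\{\kappa,0\}$ in place of $\kappa$.
We prove this directly by a calibration along the medial axis, without using
\cite{BH,FKN}.

\begin{prop}\label{prop:local}
If $U$ is a smooth Jordan domain with $|U|=\pi R^2$, then
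\[
 \int_{\partial U}\kappa_+^2\dd\Hd^1\ge\frac{2\pi}R .
\]
\end{prop}

\begin{proof}
By scaling, it suffices to prove
\begin{align}\label{eq:3pi}
 \int_{\partial U}\kappa_+^2\dd\Hd^1+|U|\ge3\pi .
\end{align}
By approximation in $C^2$, we may assume that $\partial U$ is real analytic
and is not a circle. Let $\gamma:\R/L\mathbb Z\to\partial U$ be its arc length
parametrization.

\step{Step 1: Maximal disks.}
The facts in this step are classical, see \cite{PI,CCM}; we recall the
arguments. Let $B(s)\subset U$ be the largest open disk tangent to
$\partial U$ at $\gamma(s)$, and let $h(s)>0$ be its radius. Then
$h\kappa\le1$. The inner normal segments of length $h$ are disjoint and cover
$U$ up to a null set, so
\begin{align}\label{eq:area}
 |U|=\int_0^L\Big(h-\frac{\kappa h^2}2\Big)\dd s .
\end{align}
Call $s'$ a \emph{contact} of $B(s)$ if $\gamma(s')\in\partial B(s)$. In this
case $B(s')=B(s)$ and
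\begin{align}\label{eq:center}
 \gamma(s)-h(s)\nu(s)=\gamma(s')-h(s)\nu(s').
\end{align}
By analyticity, each disk has finitely many contacts. The set
$Z:=\{h\kappa=1\}$ is finite as well, since $\kappa'=0$ wherever the
osculating disk lies in $U$.

If $s\notin Z$, then $B(s)$ has a second contact, as it could otherwise be
enlarged. If along a sequence of such disks two distinct contacts converge to
the same point, then \eqref{eq:center} shows that the limit disk osculates
there. A limit of the disks $B(s)$ therefore has two contacts or osculates,
and so it is again maximal. Hence $h$ is continuous.

The contact points of two different disks lie on opposite sides of their
radical axis. Segments joining contact points of the first disk therefore do
not meet those of the second. As $U$ is a Jordan domain, all contacts of one
disk lie in a single arc between consecutive contacts of the other.

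Every such open arc contains a point of $Z$. Otherwise it contains a closed
arc joining two contacts of one disk. By considering the disk at its midpoint,
we find a subarc of the same kind and of at most half the length. Iterating,
we obtain arcs shrinking to a point of $Z$, a contradiction. Thus a disk with
at least three contacts separates some triple of points of $Z$ into three
different arcs. By the previous paragraph, no other disk does so for the same
triple.

We conclude that all but finitely many of the disks have exactly two contacts,
neither of which lies in $Z$. We call the remaining disks and their contacts
\emph{exceptional}.

\step{Step 2: An integral inequality.}
For non-exceptional $s$, let $s^*$ be the other contact of $B(s)$, let
$\kappa^*:=\kappa(s^*)$, and let $\omega\in(0,2\pi)$ be the angle from
$\nu(s)$ to $\nu(s^*)$. The map $s\mapsto s^*$ is continuous by Step 1. The
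implicit function theorem applied to \eqref{eq:center} shows that $h$ and
$s^*$ are smooth, with
\begin{align}\label{eq:medial}
 \frac{\mathrm ds^*}{\mathrm ds}=-\frac{1-h\kappa}{1-h\kappa^*}<0,\qquad
 h'=-(1-h\kappa)\cot\frac\omega2,\qquad
 \omega'=\kappa^*\frac{\mathrm ds^*}{\mathrm ds}-\kappa .
\end{align}
Define
\[
 z(h):=\frac32(1-h)_+^2,\qquad\zeta(s):=z(h(s))\sin\omega(s).
\]

Consider an exceptional disk with contacts $s_1<\dots<s_k$, and put
$s_{k+1}:=s_1+L$. Let $\omega_j$ be the angle from $\nu(s_j)$ to
$\nu(s_{j+1})$. As $s\downarrow s_j$, the point $s^*$ stays in
$(s_j,s_{j+1})$, increases by \eqref{eq:medial}, and converges to a contact of
the disk. Hence $s^*\to s_{j+1}$ and $\zeta(s_j+)=z(h)\sin\omega_j$. In the
same way, $\zeta(s_{j+1}-)=-z(h)\sin\omega_j$. The jumps of $\zeta$ at
$s_1,\dots,s_k$ therefore add up to $2z(h)\sum_j\sin\omega_j$. This is
non-negative, because $\frac12\sum_j\sin\omega_j$ is the area of the possibly
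degenerate convex polygon with vertices $\nu(s_1),\dots,\nu(s_k)$.

Since $\zeta$ is periodic, its pointwise derivative satisfies
$\int_0^L\zeta'\dd s\le0$. By \eqref{eq:medial},
\[
 -\zeta'=2z'(h)(1-h\kappa)\cos^2\frac\omega2
 +z(h)\cos\omega\,\Big(\kappa+\kappa^*\Big|\frac{\mathrm ds^*}{\mathrm ds}\Big|\Big).
\]
The involution $s\mapsto s^*$ preserves $h$ and $\cos\omega$, so the two terms
in the last bracket contribute equally to the integral. With
$u:=\cos^2(\omega/2)\in[0,1]$, we obtain
\begin{align}\label{eq:null}
 \int_0^LN\dd s\ge0,\qquad N:=z'(h)(1-h\kappa)u+z(h)\kappa(2u-1).
\end{align}

\step{Step 3: A pointwise inequality.}
We claim that for $h>0$, $\kappa\le1/h$ and $u\in[0,1]$,
\begin{align}\label{eq:calibration}
 \kappa_+^2+h-\frac{\kappa h^2}2-\frac32\kappa-N\ge0 .
\end{align}
If $h\ge1$, then $N=0$. The left-hand side is non-increasing in
$\kappa\le1/h$, and at $\kappa=1/h$ it equals $(h-1)^2(h+2)/(2h^2)\ge0$.

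If $h<1$, we use that the left-hand side is affine in $u$. Its values at $u=0$
and $u=1$ are
\[
 \kappa_+^2-(3h-h^2)\kappa+h\qquad\text{and}\qquad
 \kappa_+^2-(3-h^2)\kappa+3-2h .
\]
Both are positive for $\kappa\le0$. They are positive for $\kappa>0$ as well,
since
\[
 4h-(3h-h^2)^2=h(1-h)^2(4-h)>0,\qquad
 4(3-2h)-(3-h^2)^2=(1-h)^3(3+h)>0 .
\]
This proves \eqref{eq:calibration}. We integrate it and use \eqref{eq:area},
\eqref{eq:null} and $\int_0^L\kappa\dd s=2\pi$ to arrive at \eqref{eq:3pi}.
\end{proof}

\subsection{Chords along the flow}

On the lines $\ell=\{x\cdot(\cos\phi,\sin\phi)=p\}$, with $\phi\in[0,\pi)$ and
$p\in\R$, we use the invariant measure $\mathrm d\ell=\mathrm dp\dd\phi$. Let
$U$ be a smooth Jordan domain. Almost every line meets $\partial U$
transversally, and the components of $U\cap\ell$ are called \emph{chords}.

For $x\in\partial U$ and $\theta\in(0,\pi)$, let $c=c(x,\theta)$ be the length
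of the chord which leaves $x$ at the angle $\theta$ from $\tau(x)$. Crofton's
formula \cite{San} states that
\begin{align}\label{eq:crofton}
 \int\sum_{x\in\ell\cap\partial U}\varphi(x,\theta)\dd\ell=\int\varphi\dd\mu,
 \qquad\mathrm d\mu:=\sin\theta\dd\theta\dd\Hd^1(x),
\end{align}
for $\varphi\in L^1(\mu)$, where on the left $\theta$ is the angle from
$\tau(x)$ to $\ell$.

\begin{lemma}\label{lem:static}
Let $U$ be a smooth Jordan domain, and let $f\in C^1([0,\infty))$ be
non-negative and non-increasing. Then
\[
 X:=\int f(c)\Big(2-\frac{c\,\kappa(x)}{\sin\theta}\Big)\dd\mu\ge0 .
\]
\end{lemma}

The integrand vanishes identically for a disk. The remainder found in the
proof is a weighted relative of the conformal angle integral of O'Hara and
Solanes \cite[Section 6]{OS}. The lemma yields our second monotonicity
formula.

\begin{prop}\label{prop:mono2}
Let $U$ be a smooth Jordan domain with $|U|=\pi R^2$, and let $0<r<2R$. Then
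\begin{align}\label{eq:mono2}
 D_r(U)\ge\int\sum_{\text{chords on }\ell}(r-c)_+\dd\ell
 \ge\int_0^{r^2/8}\big(r-\sqrt{8t}\big)\int_{\partial U_t}\kappa_+^2\dd\Hd^1\dd t .
\end{align}
The first inequality is an equality if $U$ is convex.
\end{prop}

\begin{proof}[Proof of Lemma \ref{lem:static}]
The quantity $X$ is continuous under $C^2$ convergence of the boundary curve.
Indeed, its integrand with respect to $\mathrm d\theta\dd\Hd^1$ is bounded,
and the lengths of transversal chords converge. We may thus assume that
$\partial U$ is real analytic.

\step{Step 1: Reversal of chords.}
Let $e$ be the direction of the chord $(x,\theta)$, let $y=x+ce$ be its other
endpoint, and let $\psi\in[0,\pi]$ be the angle from $e$ to $\tau(y)$.
Exchanging the endpoints acts by
\[
 (x,y,c,\theta,\psi)\mapsto(y,x,c,\pi-\psi,\pi-\theta),
\]
and it preserves $\mu$ by \eqref{eq:crofton}. In particular, $1/\sin\psi$ is
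$\mu$-integrable along with $1/\sin\theta$, so all integrals below converge
absolutely.

Fix $x$. By analyticity, only finitely many lines through $x$ are tangent to
$\partial U$. Away from their directions, $y$ moves with speed $c/\sin\psi$ as
$\theta$ varies, and
\begin{align}\label{eq:rotate}
 \partial_\theta c=c\cot\psi,\qquad1+\partial_\theta\psi=\frac{c\,\kappa(y)}{\sin\psi}.
\end{align}
Reversal therefore gives
\begin{align}\label{eq:X}
 X=\int f(c)\Big(2-\frac{c\,\kappa(y)}{\sin\psi}\Big)\dd\mu
 =\int f(c)\,\partial_\theta(\theta-\psi)\dd\mu .
\end{align}

\step{Step 2: The jumps have a sign.}
For fixed $x$, consider
\[
 \Theta(\theta):=f(c)(\theta-\psi)\sin\theta ,
\]
which tends to zero at $0$ and at $\pi$. At a direction $\theta\in(0,\pi)$ of
tangency, the one-sided limits $y_\pm$, $c_\pm$, $\psi_\pm$, $\Theta_\pm$
exist, because the line meets $\partial U$ in a finite set. We claim that
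$\Theta_+\le\Theta_-$. If $c_-=c_+$, there is no jump.

Suppose that $c_-<c_+$. Then $y_-$ is an interior point of the segment
$[x,y_+]\subset\overline U$, so $\partial U$ is tangent to the segment at
$y_-$. The chords with slightly larger angle show that, near $y_-$, the domain
lies to the left of $e$. Hence $\psi_-=0$, and
\[
 \Theta_+\le f(c_+)\,\theta\sin\theta\le f(c_-)\,\theta\sin\theta=\Theta_- .
\]
If $c_->c_+$, the same argument gives $\psi_+=\pi$, and
\[
 \Theta_+=-f(c_+)(\pi-\theta)\sin\theta\le-f(c_-)(\pi-\theta)\sin\theta\le\Theta_- .
\]
It follows that the pointwise derivative satisfies
$\int_0^\pi\partial_\theta\Theta\dd\theta\ge0$.

\step{Step 3: Symmetrization.}
We expand $\partial_\theta\Theta$ using \eqref{eq:rotate} and integrate in
$x$. By \eqref{eq:X},
\[
 X\ge\int(\psi-\theta)\big(f(c)\cot\theta+cf'(c)\cot\psi\big)\dd\mu .
\]
Reversal preserves $c$ and $\psi-\theta$, and it exchanges $\cot\theta$ with
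$-\cot\psi$. Averaging the integrand with its reversal, we obtain
\[
 X\ge\frac12\int\big(f(c)-cf'(c)\big)(\psi-\theta)(\cot\theta-\cot\psi)\dd\mu .
\]
This is non-negative, because $f-cf'\ge0$ and the cotangent decreases on
$(0,\pi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mono2}]
\textit{Step 1: Slicing.}
Let $e$ be a unit vector parallel to $\ell$. A chord of length $c$ contributes
at most $\min\{c,r\}$ to the length of $\ell\cap(U\setminus(U+re))$, with
equality if it is the only chord on $\ell$. Hence
$Q_r(U)\le\int\sum\min\{c,r\}\dd\ell$. By \eqref{eq:crofton}, the number of
chords integrates to $P(U)$. This proves the first inequality, with equality
for convex sets.

\step{Step 2: Evolution on a fixed line.}
Since $T:=r^2/8<R^2/2$, the flow is smooth on $[0,T]$. We parametrize it by
$\gamma:\Sph^1\times[0,T]\to\R^2$ with $\partial_t\gamma=-\kappa\nu$. Let
$g:[0,\infty)\to[0,\infty)$ be smooth, convex and non-increasing, and set
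\[
 G_\ell(t):=\sum_{\text{chords of }U_t\text{ on }\ell}g(c^2+8t),\qquad
 f_t(c):=-2g'(c^2+8t).
\]
Each $f_t$ is non-negative and non-increasing.

By Sard's theorem, for almost every line the number $p$ is a regular value of
$\gamma\cdot(\cos\phi,\sin\phi)$ and of its restrictions to $t=0$ and $t=T$.
Fix such a line. If $\partial U_{t_0}$ is tangent to it at some point, then
$0<t_0<T$ and $\partial_t\gamma\neq0$ there, so $\kappa\ne0$. Near that point
the curves are graphs over $\ell$, of the form
$\pm\kappa\,(\xi^2/2+t-t_0)$ to leading order in the coordinate $\xi$ along
$\ell$ and in $t-t_0$. Thus there are finitely many tangencies, and at each of
them two intersection points merge and disappear.

If $\kappa>0$ at the tangency, a chord shrinks to a point and $G_\ell$ drops
by $g(8t_0)$. If $\kappa<0$, two chords join into a longer one, and $G_\ell$
does not increase. Between tangencies, an endpoint $x$ moves into its chord
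with velocity $\kappa(x)/\sin\theta$, so that
\[
 -G_\ell'(t)=\sum_{x\in\ell\cap\partial U_t}f_t(c)\Big(2-\frac{c\,\kappa(x)}{\sin\theta}\Big).
\]
As $G_\ell(T)\ge0$, we conclude that
\begin{align}\label{eq:oneline}
 G_\ell(0)\ge\sum_{\text{tangencies with }\kappa>0}g(8t_0)
 +\int_0^T\sum_{x\in\ell\cap\partial U_t}f_t(c)\Big(2-\frac{c\,\kappa(x)}{\sin\theta}\Big)\dd t .
\end{align}

\step{Step 3: Integration over all lines.}
By \eqref{eq:crofton}, the last term in \eqref{eq:oneline} is absolutely
integrable in $(t,\ell)$. Its integral is non-negative by Lemma
\ref{lem:static}.

For the other term, consider the map which sends a point of $\partial U_t$ to
its tangent line. Locally we may take $\phi$ to be the angle of $\nu$ and
$p=\gamma\cdot\nu$. Then
$\mathrm dp=-\kappa\dd t+(\gamma\cdot\tau)\dd\phi$ and
$\partial_s\phi=\kappa$, so that
$|\mathrm dp\wedge\mathrm d\phi|=\kappa^2\dd s\dd t$. The area formula yields
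\[
 \int\sum_{\text{chords of }U\text{ on }\ell}g(c^2)\dd\ell
 \ge\int_0^Tg(8t)\int_{\partial U_t}\kappa_+^2\dd\Hd^1\dd t .
\]
Finally, $v\mapsto(r-\sqrt v)_+$ is convex, non-increasing and uniformly
continuous on $[0,\infty)$. By one-sided mollification it is a uniform limit
of admissible functions $g$, and \eqref{eq:mono2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jordan}]
If $r\ge2R$, then $Q_r(U)\le\pi|U|=Q_r(B_R)$, and hence
\begin{align}\label{eq:larger}
 D_r(U)-D_r(B_R)\ge r\big(P(U)-2\pi R\big)\ge0 .
\end{align}
Let $r<2R$, and assume first that $U$ is smooth. We have
$|U_t|=\pi(R^2-2t)$. Propositions \ref{prop:mono2} and \ref{prop:local} and
the substitution $p=\sqrt{R^2-2t}$ give
\[
 D_r(U)\ge\int_0^{r^2/8}\frac{2\pi\,(r-\sqrt{8t})}{\sqrt{R^2-2t}}\dd t
 =2\pi\int_0^R\Big(r-2\sqrt{R^2-p^2}\Big)_+\dd p=D_r(B_R).
\]
The last identity is the convex case of the first inequality in
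\eqref{eq:mono2}.

For a general Jordan domain, consider the images of $B_s$ under a Riemann map
$B_1\to U$. They are smooth Jordan domains which increase to $U$ as
$s\uparrow1$, and their perimeters tend to $\Hd^1(\partial U)=P(U)$, see
\cite[Chapter 6]{Pom} and \cite{ACMM}. Thus \eqref{eq:jordan} passes to the
limit.

To obtain \eqref{eq:stability}, insert \eqref{eq:jordan} for $r<2R$ and
\eqref{eq:larger} for $r\ge2R$ into \eqref{eq:repr}.
\end{proof}

\section{Classification of minimizers}\label{sec:min}

\subsection{Components and holes}

We rely on the structure theorem of Ambrosio, Caselles, Masnou and Morel
\cite{ACMM}. Up to null sets, every $\Omega\in\A_m$ is a disjoint union of at
most countably many sets $\Omega_j$ of positive area, with
$P(\Omega)=\sum_jP(\Omega_j)$. Each of them has the form
\begin{align}\label{eq:acmm}
 \Omega_j=U\setminus V,\qquad V=\bigcup_kV_k,\qquad P(\Omega_j)=P(U)+\sum_kP(V_k).
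\end{align}
Here $U$ is a Jordan domain, and the holes $V_k\subset U$ form an at most
countable, possibly empty family of disjoint Jordan domains. By subadditivity
of the perimeter, also $P(V)=\sum_kP(V_k)$.

We compare each of these Jordan domains with a disk, as is done for the
elastica energy in \cite{GNR}. The rearrangement step extends the one used for
round holes in \cite[Proposition 2.7]{MNS}.

\begin{proof}[Proof of Theorem \ref{thm:class}]
We omit the index $K$ and set
\[
 E_{\rm d}(m):=E(A_{m,0}),\qquad E_{\rm a}(m):=\inf_{\rho\ge0}E(A_{m,\rho}).
\]

\step{Step 1: The radial problem.}
The map $\rho\mapsto E(A_{m,\rho})$ is continuous on $[0,\infty)$ by Lemma
\ref{lem:basic} and dominated convergence. The same lemma gives
\[
 E(\Omega)\ge\Big(1-\int_0^\eps r^2K\dd r\Big)P(\Omega)-\pi m\int_\eps^\infty rK\dd r
 \qquad\text{for }\Omega\in\A_m .
\]
Choosing $\eps$ small, we see that $E(A_{m,\rho})\to\infty$ as
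$\rho\to\infty$. So $E_{\rm a}(m)$ is attained. By \eqref{eq:scaling}, the
ratios $E_{\rm d}(m)/m$ and $E_{\rm a}(m)/m$ are non-increasing in $m$. Hence
$E_{\rm d}$ and $E_{\rm a}$ are countably subadditive.

\step{Step 2: One component.}
Let $U\setminus V$ be as in \eqref{eq:acmm}, with $|U|=\pi R^2$ and
$|V|=\pi\rho^2$. Expanding the double integrals, all of which are finite by
Lemma \ref{lem:basic}, we find
\begin{align}
 E(U\setminus V)&=E(U)+E(V)+I(V,U^c),\label{eq:split1}\\
 E(V)&=\sum_kE(V_k)+\sum_{k<l}I(V_k,V_l).\label{eq:split2}
\end{align}
Since $\eta_K\le1$, inequality \eqref{eq:stability} gives $E(U)\ge E(B_R)$.
Together with \eqref{eq:split2} and Step 1, it also gives
$E(V)\ge\sum_kE_{\rm d}(|V_k|)\ge E(B_\rho)$. Next,
\begin{align}\label{eq:riesz}
 I(V,U^c)\ge I(B_\rho,B_R^c).
\end{align}
Indeed, for bounded $K$ we have
$I(V,U^c)=|V|\,\|K(|\cdot|)\|_{L^1(\R^2)}-I(V,U)$, so \eqref{eq:riesz} is the
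Riesz rearrangement inequality \cite[Theorem 3.7]{LL}. The general case
follows by truncating $K$. Adding the three inequalities, and applying
\eqref{eq:split1} to the annulus as well, we obtain
\[
 E(U\setminus V)\ge E(B_R\setminus B_\rho)\ge E_{\rm a}(|U\setminus V|).
\]

\step{Step 3: Arbitrary sets.}
For $\Omega\in\A_m$, the analogue of \eqref{eq:split2} yields
\begin{align}\label{eq:split3}
 E(\Omega)=\sum_jE(\Omega_j)+\sum_{i<j}I(\Omega_i,\Omega_j)
 \ge\sum_jE_{\rm a}(|\Omega_j|)\ge E_{\rm a}(m).
\end{align}
This proves the first assertion.

\step{Step 4: Equality.}
Let $K$ be strictly decreasing, and hence positive. For a minimizer, all the
inequalities above are equalities. By \eqref{eq:split3} there is only one
component, and by \eqref{eq:split2} it has at most one hole. The first factor
on the right of \eqref{eq:stability} is positive, so $U$ is a disk, and $V$ is
a disk or is empty. We translate so that $U=B_R$.

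The radial function $v(x):=\int_{B_R^c}K(|x-y|)\dd y$ is strictly increasing
in $|x|<R$. To see this, let $x,x'\in B_R$ lie on a ray from the origin, with
$|x|<|x'|$. Let $\iota$ be the reflection which exchanges them, and let $H$ be
the half-plane of points closer to $x'$ than to $x$. Then $|\iota y|<|y|$ for
$y\in H$, and so
\[
 v(x')-v(x)=\int_H\big(K(|x'-y|)-K(|x-y|)\big)\big(\chi_{B_R^c}(y)-\chi_{B_R^c}(\iota y)\big)\dd y>0 .
\]
Equality in \eqref{eq:riesz} means $\int_Vv\dd x=\int_{B_\rho}v\dd x$, which
forces $V=B_\rho$.

\step{Step 5: Strong screening.}
On $\partial B_R$ we have $a=\arcsin\min\{1,r/2R\}\le\pi r/4R$. Lemma
\ref{lem:variation} gives $\partial_RQ_r(B_R)=4\pi Ra\le\pi^2r$. If
$\eta_K\le2/\pi$, then $R\mapsto E(B_R)$ is therefore non-decreasing by
\eqref{eq:repr}. For $\rho>0$, identity \eqref{eq:split1} now implies
$E(A_{m,\rho})\ge E_{\rm d}(m)+E(B_\rho)>E_{\rm d}(m)$.
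\end{proof}

\subsection{Concluding arguments}

After Theorem \ref{thm:class}, the conjecture reduces to the study of a
function of one variable.

\begin{proof}[Proof of Corollary \ref{cor:conj}]
We have to locate the minimizers on $[0,\infty)$ of
$\Phi_n(\rho):=\lambda_n^2F_{\lambda_n,K_{\alpha_n}}(A_{\pi,\rho})$.

\step{Step 1: Explicit formulas.}
For a disk, $D_r$ is the integral of $(r-c)_+$ over its chords. Moreover,
$\int_0^\infty rK_\alpha(r)(r-c)_+\dd r=e^{-\alpha c}/(2\pi\alpha^2)$. By
\eqref{eq:repr}, the rescaled energy of $B_R$ is thus
\[
 \varphi_n(R):=2\pi\sigma_nR+\frac{\lambda_n^2R}{\alpha_n^2}J(2\alpha_n\lambda_nR),
 \qquad J(x):=\int_0^{\pi/2}e^{-x\sin\theta}\sin\theta\dd\theta .
\]
Writing $R=\sqrt{1+\rho^2}$, we get from \eqref{eq:split1} that
\[
 \Phi_n(\rho)=\varphi_n(R)+\varphi_n(\rho)+N_n(\rho),\qquad
 N_n(\rho):=\frac{\lambda_n^4}{2\pi}\int_{B_\rho}\int_{B_R^c}\frac{e^{-\alpha_n\lambda_n|x-y|}}{|x-y|}\dd y\dd x\ge0 .
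\]
Here $|x-y|\ge R-\rho$. Substituting $x=\rho x'$ and $y=Ry'$ and
differentiating under the integral, we see that $N_n\to0$ in
$C^2_{\rm loc}(0,\infty)$. Rescaling $\theta$ by $x$ shows that
\begin{align}\label{eq:J}
 x^{k+2}J^{(k)}(x)\to(-1)^k(k+1)!\qquad\text{as }x\to\infty,\quad k=0,1,2 .
\end{align}
In particular, $\varphi_n'\ge2\pi\sigma_n-C$ on $[1,\infty)$, with $C$
independent of $n$.

If $\sigma=\infty$, then $\varphi_n$ is increasing on $[1,\infty)$ for large
$n$, and $\rho=0$ is the only minimizer. From now on let $\sigma<\infty$, so
that $\alpha_n\to\alpha_c$.

\step{Step 2: The limit function.}
By \eqref{eq:J}, $\varphi_n(R)\to2\pi\sigma R+\pi^2/R$ in
$C^2_{\rm loc}(0,\infty)$. Hence $\Phi_n(0)\to2\pi\sigma+\pi^2$. In the
variable $S:=\rho+\sqrt{1+\rho^2}$, we obtain
\[
 \Phi_n\to\Phi:=2\pi\sigma S+\frac{4\pi^2S^3}{S^4-1}
 =2\pi\sigma S+4\pi^2\sum_{k\ge0}S^{-1-4k}\qquad\text{in }C^2_{\rm loc}(1,\infty).
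\]
This is the energy \eqref{eq:elastica} of $A_{\pi,\rho}$, and
$\partial_S^2\Phi>0$. For $\sigma>0$ it has a unique minimizer, which defines
$\rho_\sigma$. By \eqref{eq:sigmabar}, $\inf\Phi$ is smaller than
$2\pi\sigma+\pi^2$ if $\sigma<\bar\sigma$, and larger if $\sigma>\bar\sigma$.

\step{Step 3: Small holes do not occur.}
The ratio $\varphi_n(R)/R$ decreases in $R$. For $\rho\le1$, Step 1 therefore
gives
\[
 \Phi_n(\rho)-\Phi_n(0)\ge\rho\,\varphi_n(1)-C\rho^2 .
\]
Since $\varphi_n(1)\to2\pi\sigma+\pi^2$, there is $\rho_0>0$ such that
$\Phi_n$ has no minimizer in $(0,\rho_0)$ for large $n$.

\step{Step 4: The three cases.}
If $\sigma>0$, the minimizers of $\Phi_n$ are uniformly bounded, because
$\Phi_n(\rho)\ge4\pi\sigma_n\rho$. The non-zero ones thus lie in a fixed
compact subset of $(0,\infty)$. For $\sigma>\bar\sigma$, Step 2 excludes them
for large $n$, which proves i).

For $0<\sigma<\bar\sigma$, Step 2 excludes $\rho=0$ and shows that all
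minimizers converge to $\rho_\sigma$. On a fixed neighborhood of this point,
$\Phi_n$ is strictly convex in $S$ for large $n$. The minimizer is therefore
unique, which proves ii).

For $\sigma=0$ we have $\inf\Phi=0$, and so $\min\Phi_n\to0$. On the other
hand, $\Phi_n(0)\to\pi^2$, and $\Phi$ is positive. By Step 3, the minimizers
leave every bounded interval, which proves iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACMM} L.~Ambrosio, V.~Caselles, S.~Masnou and J.-M.~Morel,
Connected components of sets of finite perimeter and applications to image
processing, \emph{J. Eur. Math. Soc.} 3 (2001), 39--92.

\bibitem{BDT} L.~Bronsard, K.~DeMason and I.~Topaloglu,
The liquid drop model with a Yukawa potential: existence of minimizers and
sharp stability of the ball, arXiv:2608.19340.

\bibitem{BMP} L.~Bronsard, B.~Merlet and M.~Pegon,
Symmetry breaking in the liquid drop model with screened interactions,
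arXiv:2510.11893.

\bibitem{BH} D.~Bucur and A.~Henrot,
A new isoperimetric inequality for elasticae,
\emph{J. Eur. Math. Soc.} 19 (2017), 3355--3376.

\bibitem{CG} O.~Chodosh and M.~Gianocca,
No compromise in the liquid drop model, arXiv:2608.11517.

\bibitem{CCM} H.~I.~Choi, S.~W.~Choi and H.~P.~Moon,
Mathematical theory of medial axis transform,
\emph{Pacific J. Math.} 181 (1997), 57--88.

\bibitem{FKN} V.~Ferone, B.~Kawohl and C.~Nitsch,
The elastica problem under area constraint,
\emph{Math. Ann.} 365 (2016), 987--1015.

\bibitem{Gage} M.~Gage,
An isoperimetric inequality with applications to curve shortening,
\emph{Duke Math. J.} 50 (1983), 1225--1229.

\bibitem{GH} M.~Gage and R.~S.~Hamilton,
The heat equation shrinking convex plane curves,
\emph{J. Differential Geom.} 23 (1986), 69--96.

\bibitem{DG} D.~Goldman,
Uniqueness results for critical points of a non-local isoperimetric problem
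via curve shortening, arXiv:1206.5984.

\bibitem{GNR} M.~Goldman, M.~Novaga and M.~R\"oger,
Quantitative estimates for bending energies and applications to non-local
variational problems, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 150 (2020),
131--169.

\bibitem{Gr} M.~A.~Grayson,
The heat equation shrinks embedded plane curves to round points,
\emph{J. Differential Geom.} 26 (1987), 285--314.

\bibitem{KM} H.~Kn\"upfer and C.~B.~Muratov,
On an isoperimetric problem with a competing nonlocal term I: The planar case,
\emph{Comm. Pure Appl. Math.} 66 (2013), 1129--1162.

\bibitem{LL} E.~H.~Lieb and M.~Loss, \emph{Analysis}, 2nd ed.,
American Mathematical Society, 2001.

\bibitem{LYZ} X.~Lin, D.~Yang, S.~Yang, W.~Yuan and Y.~Zhang,
A sharp planar fractional isoperimetric inequality, arXiv:2609.19052.

\bibitem{MP} B.~Merlet and M.~Pegon,
Large mass rigidity for a liquid drop model in 2D with kernels of finite
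moments, \emph{J. \'Ec. polytech. Math.} 9 (2022), 63--100.

\bibitem{MNS} C.~B.~Muratov, M.~Novaga and T.~M.~Simon,
Euler's elastica functional as a large mass limit of a two-dimensional
non-local isoperimetric problem, arXiv:2508.18894.

\bibitem{MS} C.~B.~Muratov and T.~M.~Simon,
A nonlocal isoperimetric problem with dipolar repulsion,
\emph{Comm. Math. Phys.} 372 (2019), 1059--1115.

\bibitem{OS} J.~O'Hara and G.~Solanes,
M\"obius invariant energies and average linking with circles,
arXiv:1010.3764.

\bibitem{G2} \emph{On Gamow's liquid drop model in dimension two},
preprint, arXiv:2612.13277.

\bibitem{Peg} M.~Pegon,
Large mass minimizers for isoperimetric problems with integrable nonlocal
potentials, \emph{Nonlinear Anal.} 211 (2021), 112395.

\bibitem{PI} G.~Pestov and V.~Ionin,
On the largest possible circle imbedded in a given closed curve,
\emph{Dokl. Akad. Nauk SSSR} 127 (1959), 1170--1172.

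\bibitem{Pom} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps},
Springer, 1992.

\bibitem{San} L.~A.~Santal\'o, \emph{Integral Geometry and Geometric
Probability}, Addison-Wesley, 1976.

\bibitem{Top} P.~Topping, Mean curvature flow and geometric inequalities,
\emph{J. Reine Angew. Math.} 503 (1998), 47--61.

\end{thebibliography}
\end{document}
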